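# Metric Anosov flows: the optimal Hölder exponent and automatic Lipschitz regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilsavor and Thompson proved that a metric Anosov flow satisfying three Hölder conditions has a Hölder Bowen bracket and a strong Markov coding. We determine the optimal exponent in their bracket theorem for all values of the parameters. We then show that exponential contraction alone gives an explicit compatible metric in which the flow has unit speed and the bracket is Lipschitz. No time change is used. Consequently, every metric Anosov flow has a Markov coding with Hölder roof function. It has a strong Markov coding in its original metric exactly when its orbits are uniformly Hölder.

## 1. Introduction

### Definitions

Let $f=(f_t)$ be a continuous flow on a metric space $(Y,d)$. The set $W^{ss}_\epsilon(x)$ consists of the points $y$ for which $d(f_tx,f_ty)$ is at most $\epsilon$ for $t\ge0$ and tends to $0$ as $t\to\infty$. Reversing time defines $W^{uu}_\epsilon(x)$. The flow has *uniform canonical coordinates* if the following holds.

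**(CC)** For each small $\epsilon>0$ there is $\delta>0$ such that, whenever $d(x,y)\le\delta$, exactly one pair $(v,w)$ satisfies $|v|\le\epsilon$ and $w\in W^{ss}_\epsilon(x)\cap W^{uu}_\epsilon(f_vy)$.

We write $v=v(x,y)$ and call $w=\langle x,y\rangle$ the *Bowen bracket*. Condition (CC), and both maps near the diagonal, are unchanged on passing to a uniformly equivalent metric. "Near the diagonal" means on some set $\{d\le\delta\}$, and "Hölder" means uniformly locally Hölder.

The conditions in [DT] involve constants $0<\alpha\le1$, $0<\lambda\le k$, $C\ge1$ and $\eta>0$:

- **(HW)** $d(f_tx,f_ty)\le Ce^{-\lambda t}d(x,y)^\alpha$ for $y\in W^{ss}_\eta(x)$ and $t\ge0$, and likewise for $W^{uu}_\eta$ in backward time.
- **(HF)** $d(f_tx,f_ty)\le Ce^{k|t|}d(x,y)^\alpha$ for $d(x,y)\le\eta$ and $t\in\mathbb R$.
- **(HS)** $C^{-1}|t|^{1/\alpha}\le d(x,f_tx)\le C|t|^\alpha$ for $|t|\le\eta$.

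We say that $f$ has *Hölder orbits* if the upper bound in (HS) holds for some exponent. The conditions above imply two weaker ones:

- **(U)** The map $(t,x)\mapsto f_tx$ is uniformly continuous on $[-1,1]\times Y$.
- **(E)** $d(f_tx,f_ty)\le Ce^{-\lambda t}$ for $y\in W^{ss}_\eta(x)$ and $t\ge0$, and likewise for $W^{uu}_\eta$ in backward time.

A *metric Anosov flow* means a flow on a compact space in the sense of Pollicott [P], [CLT, §3.1], with any isolated fixed points removed. Every such flow satisfies (U), (CC) and (E); see Lemma 7.

A *Markov coding* is a continuous, surjective, finite-to-one semiconjugacy $\pi:\Sigma^r\to Y$ that is injective on a residual set. Here $\Sigma^r$ is the suspension of a shift of finite type with continuous positive roof $r$. The coding is *strong* if $r$ and $\pi$ are Hölder.

### Previous results

Under (CC), (HW), (HF) and (HS), Dilsavor and Thompson proved that the bracket is Hölder with exponent $\alpha^3\lambda/(2k)$ [DT, Theorem A and §4]. Their exponent never exceeds $1/2$. They note that Wilkinson's argument [Wi] gives $\lambda/(\lambda+k)$ for $C^1$ Anosov flows, but does not extend to their setting even when $\alpha=1$. They also show that a change of metric achieves $\alpha=1$ in (HW) and (HF), and leave the same question for (HS) open [DT, §8].

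Pollicott proved that every metric Anosov flow has a Markov coding [P, Theorem 1]. Strong codings, and their statistical consequences, were obtained under additional Hölder hypotheses in [CLT, Theorem A] and [DT, Theorem C].

### New results

Write $x_+=\max(x,0)$.

**Theorem 1 (optimal exponent).** Put
$$\theta=\frac{\alpha^2\lambda}{2k-\alpha(\alpha k-\lambda)_+}.$$

(a) Under (CC), (HW), (HF) and the upper bound in (HS), the bracket is $\theta$-Hölder near the diagonal.

(b) For every $(\alpha,\lambda,k)$ there is a flow on a complete separable space, satisfying (CC), (HW), (HF) and (HS), for which no larger exponent works. If $\alpha=1$, it can be taken compact and transitive.

The exponent $\theta$ is strictly larger than that of [DT] unless $\alpha=1$ and $k=\lambda$. For $\alpha=1$ it equals $\lambda/(\lambda+k)$.

**Theorem 2 (Lipschitz regularity without Hölder hypotheses).** Assume only (U), (CC) and (E). For each $0<\mu\le\lambda/2$ there is a metric $d_\mu$, uniformly equivalent to $d$, with the following properties.

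1. $d_\mu(x,f_tx)=|t|$ for all $x$ and all sufficiently small $|t|$, uniformly in $x$.
2. $d_\mu(f_tx,f_ty)\le e^{\mu|t|}d_\mu(x,y)$ for all $x,y,t$.
3. $d_\mu(f_tx,f_ty)=e^{-\mu t}d_\mu(x,y)$ for $t\ge0$ on local strong stable sets of a fixed size. The same holds on local strong unstable sets in backward time.
4. The bracket and $v$ are Lipschitz near the diagonal. Hence so are the local stable and unstable holonomies.
5. Any metric uniformly equivalent to $d$ and satisfying 1–3 is bi-Lipschitz to $d_\mu$ near the diagonal.
6. The identity $(Y,d_\mu)\to(Y,d)$ is Hölder if and only if $f$ has Hölder orbits. Under (HF), its inverse is Hölder.

The bound $\lambda/2$ cannot be increased, even for compact transitive flows.

In particular, every $C^\alpha$ metric Anosov flow is Lipschitz metric Anosov in a Hölder equivalent metric. This answers the question in [DT, §8]. By property 5, a topological conjugacy between compact flows as in Theorem 2 is bi-Lipschitz for their metrics $d_\mu$, with a common $\mu$.

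**Theorem 3 (coding).** Let $f$ be a metric Anosov flow, or more generally a flow on a compact metric space satisfying (CC) and (E).

(a) The flow has a Markov coding with Hölder roof, and this coding is strong for $d_\mu$. Moreover, the roof of *every* Markov coding is cohomologous to a Hölder function.

(b) The flow has a strong Markov coding for $d$ if and only if it has Hölder orbits.

(c) If $f$ is transitive, every $d$-Hölder potential has a unique equilibrium state. This measure satisfies the almost sure invariance principle, the central limit theorem and the law of the iterated logarithm for $d$-Hölder observables. It is Bernoulli unless all periods lie in some $c\mathbb Z$.

Thus the ergodic conclusions of [DT, Theorem C] require neither (HF) nor (HS).

### Sources of the method

Adapted metrics in discrete time are due to Fried [Fr] and Fathi [Fa], and formula (4.1) follows Artigue's self-similar metric [A]. For flows one must also control displacement along orbits. We do this with the time averages that Whitney used to construct cross-sections [Wh]. Lipschitz models of general flows, without control of contraction, are constructed in [GJT]. Lemma 6 is a form of a lemma of Bowen [B], and §3 starts from the configuration used in [DT, §4].

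The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to uniform multiplicative constants.

## 2. A metric with unit speed

Assume (U), (CC) and (E).

**Lemma 4.** There is $\ell_0>0$ such that, for every $s\in(0,\ell_0]$,
$$\inf\{d(x,f_tx):x\in Y,\ s\le|t|\le\ell_0\}>0.$$

*Proof.* Choose $\ell_0$ so that (CC) holds for every $\epsilon\le\ell_0$. Let $\delta$ work for both $\epsilon=\ell_0$ and $\epsilon=s/2$. Suppose $d(f_tx,x)\le\delta$ with $s\le|t|\le\ell_0$. For the pair $(f_tx,x)$, one solution in (CC) is $(t,f_tx)$, and another has $|v|\le s/2$. This contradicts uniqueness. ∎

Fix $\ell=\min(1,\ell_0/2)$, and put $c=\inf_xd(x,f_\ell x)>0$ and $L=3/c$. For an $L$-Lipschitz function $\chi:Y\to[0,1]$, set
$$g_\chi(x)=\int_0^\ell\chi(f_sx)\,ds,\qquad \rho(x,y)=\sup_\chi|g_\chi(x)-g_\chi(y)|.$$
Thus $\rho$ is a Kantorovich distance between orbit segments. Clearly $\rho\le1$ and
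$$\rho(x,y)\le L\int_0^\ell d(f_sx,f_sy)\,ds.\tag{2.1}$$

**Lemma 5.**

(a) There is $\tau>0$ such that every $q\in Y$ has a *clock*: a function $g$, $1$-Lipschitz for $\rho$, with $g(f_tx)=g(x)+t$ whenever $d(x,q)\le\tau$ and $|t|\le\tau$.

(b) $\rho(x,f_tx)\le|t|$, with equality for $|t|\le\tau$.

(c) $\rho$ is a metric uniformly equivalent to $d$. It satisfies (E) with the same $\lambda$.

*Proof.* We have
$$\frac{d}{dt}g_\chi(f_tx)=\chi(f_{t+\ell}x)-\chi(f_tx)\in[-1,1].$$
This gives the inequality in (b). The function $\chi=\min\{1,(Ld(\cdot,q)-1)_+\}$ is $0$ on $B(q,c/3)$ and $1$ on $B(f_\ell q,c/3)$. By (U), the derivative above equals $1$ when $d(x,q)$ and $|t|$ are at most a uniform $\tau$. This proves (a) and the equality in (b).

By (2.1) and (U), $d(x_n,y_n)\to0$ implies $\rho(x_n,y_n)\to0$. Conversely, suppose $\rho(x_n,y_n)\to0$, and take
$$\chi_n=\min\{1,\,L\operatorname{dist}(\cdot,f_{[0,\ell]}y_n)\}.$$
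Then $g_{\chi_n}(y_n)=0$, so $g_{\chi_n}(x_n)\to0$. The nonnegative functions $s\mapsto\chi_n(f_sx_n)$ are equicontinuous, so $\chi_n(x_n)\to0$. Hence $d(x_n,f_{s_n}y_n)\to0$ for some $s_n\in[0,\ell]$. Symmetrically, $d(y_n,f_{t_n}x_n)\to0$ for some $t_n\in[0,\ell]$.

By (U), $d(x_n,f_{s_n+t_n}x_n)\to0$. Lemma 4 gives $s_n+t_n\to0$, and so $d(x_n,y_n)\to0$. Thus $\rho$ is a metric uniformly equivalent to $d$.

A sufficiently small local stable pair for $\rho$ is an $\eta$-local stable pair for $d$. A sufficiently small local unstable pair for $\rho$ is an $\eta$-local unstable pair for $d$, even after applying $f_\ell$. Now (2.1) gives (E) for $\rho$. ∎

**Lemma 6.** Let $D$ be any metric satisfying (U), (CC) and (E), with constants $C,\lambda,\eta$. There is $\delta>0$ with the following property. If $T\ge0$ and $D(f_tx,f_ty)\le\delta$ for $|t|\le T$, then $v=v(x,y)$ satisfies
$$D(f_tx,f_{t+v}y)\le2Ce^{-\lambda(T-|t|)}\qquad(|t|\le T).$$

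*Proof.* Choose $\epsilon$ with $2\epsilon+\sup_{z,\,|s|\le\epsilon}D(z,f_sz)\le\eta$, and take $\delta\le\epsilon$ from (CC). Let $w=\langle x,y\rangle$. For $-T\le t\le0$,
$$D(f_tw,f_tx)\le D(f_tw,f_{t+v}y)+D(f_{t+v}y,f_ty)+D(f_ty,f_tx)\le\eta.$$
Hence $f_{-T}w\in W^{ss}_\eta(f_{-T}x)$. Similarly, $f_Tw\in W^{uu}_\eta(f_{T+v}y)$. Apply (E) to both pairs and add. ∎

**Lemma 7.** Every metric Anosov flow satisfies (U), (CC) and (E).

*Proof.* Compactness gives (U). Since there are no fixed points, compactness also gives $\inf_xd(x,f_sx)>0$ for each small $s\ne0$.

The definition [CLT, §3.1], with the two arguments interchanged, supplies continuous maps $\langle\cdot,\cdot\rangle$ and $v$ near the diagonal, with $\langle x,x\rangle=x$ and $v(x,x)=0$. The bracket commutes with the flow while the two orbits remain close. For $t\ge0$, the point $w=\langle x,y\rangle$ satisfies
$$d(f_tw,f_tx)\le Ce^{-\lambda t}d(w,x),\qquad d(f_{-t}w,f_{v-t}y)\le Ce^{-\lambda t}d(w,f_vy).$$
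Existence in (CC) follows by continuity.

Let $\eta$ be small and $y\in W^{ss}_\eta(x)$. The second estimate, applied to $(f_tx,f_ty)$, gives $d(w,f_{v_t}y)\lesssim e^{-\lambda t}$, where $v_t=v(f_tx,f_ty)\to0$. Thus $w=y$.

If instead $x\in W^{uu}_\eta(y)$, the first estimate applied to $(f_{-t}x,f_{-t}y)$ gives $w=x$. Then $y$ and $f_vy$ are backward asymptotic, so $v=0$. This proves (E).

Finally, suppose $(v,w)$ and $(v',w')$ are solutions in (CC) at a small scale. The points $w,w'$ are forward asymptotic and $\eta$-close at all times, so (E) gives $w=w'$. Then $f_vy$ and $f_{v'}y$ are backward asymptotic, so $v=v'$. ∎

## 3. Proof of Theorem 1(a)

Put
$$\kappa=\lambda/k,\qquad \nu=2-\alpha(\alpha-\kappa)_+.$$
Then $\theta=\alpha^2\kappa/\nu$ and $1+\kappa\le\nu\le2$.

Choose a scale $(\epsilon,\delta)$ in (CC) with $2\epsilon\le\min(1,\tau)$ and $3\epsilon+2C(2\epsilon)^\alpha\le\eta$. It suffices to prove a uniform estimate in each variable separately, for small increments, and then to halve $\delta$.

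**First variable.** Let $d(x_i,y)\le\delta$ for $i=1,2$. Define $T$ by $Ce^{kT}d(x_1,x_2)^\alpha=\epsilon$, and assume $T\ge2$. Put $w_i=\langle x_i,y\rangle$ and $u=v(x_1,y)-v(x_2,y)$. Define
$$A(t)=d(f_tw_1,f_tw_2),\quad B(t)=d(f_{t-u}w_1,f_tw_2),\quad G(t)=d(f_{t-u}w_1,f_tw_1).$$
We have $G\le C|u|^\alpha$. Comparing $w_i$ with $x_i$, conditions (HW) and (HF) give
$$A(t)\lesssim e^{-\lambda t}+e^{-k(T-t)}\qquad(0\le t\le T).\tag{3.1}$$

Also $A\le3\epsilon$ on $[0,T]$, and $A\le2\epsilon+C(2\epsilon)^\alpha$ on $(-\infty,0]$. Therefore $B\le A+G\le\eta$ on $(-\infty,T]$. The points $f_{-u}w_1$ and $w_2$ are backward asymptotic, so (HW) gives
$$B(s)\le Ce^{-\lambda(t-s)}B(t)^\alpha\qquad(s\le t\le T).\tag{3.2}$$

By Lemma 5(b) and (2.1),
$$|u|=\rho(f_{s-u}w_1,f_sw_1)\le L\max_{[s,s+1]}G\le L\max_{[s,s+1]}(A+B).$$
Hence there is a uniform $K\ge1$ such that
$$|u|\le K\left(e^{-\lambda s}+e^{-k(T-s)}+e^{-\lambda(t-s)}B(t)^\alpha\right)\qquad(0\le s\le t-1,\ t\le T).\tag{3.3}$$

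We claim that
$$|u|\lesssim e^{-\lambda T/\nu}.\tag{3.4}$$
If $\alpha\le\kappa$, then $\nu=2$, and we take $t=T$ and $s=T/2$ in (3.3).

Suppose $\alpha>\kappa$ and $u\ne0$. Let $t_*=T/(1+\kappa)$, the time at which the two terms in (3.1) agree. Define $s>0$ by $e^{-\lambda s}=|u|/(4K)$. If $s>t_*-1$, then (3.4) follows from $\nu\ge1+\kappa$.

Otherwise, the first two terms of (3.3) contribute at most $|u|/2$. Define $t\le T$ by $e^{-k(T-t)}=|u|^\alpha$. Since
$$|u|^\alpha\ge|u|\ge e^{-\lambda t_*}=e^{-k(T-t_*)},$$
we have $t\ge t_*$. By (3.1), $B(t)\le A(t)+G(t)\lesssim|u|^\alpha$. Now (3.3) gives
$$|u|\lesssim e^{\lambda s}e^{-\lambda t}|u|^{\alpha^2}\asymp e^{-\lambda T}|u|^{\alpha^2-\alpha\kappa-1}.$$
As $\nu=2+\alpha\kappa-\alpha^2$, this proves (3.4).

Combining (3.2) and (3.4),
$$d(w_1,w_2)\le G(0)+B(0)\lesssim e^{-\alpha\lambda T/\nu}+e^{-\lambda T}\lesssim d(x_1,x_2)^\theta.$$

**Second variable.** Here we follow [DT]. Define $T$ by $Ce^{kT}d(y_1,y_2)^\alpha=\epsilon$. The points $\langle x,y_1\rangle$ and $\langle x,y_2\rangle$ are forward asymptotic. For $t\ge-T$, their orbits are within $3\epsilon+2C\epsilon^\alpha\le\eta$ of each other. By (E), their distance is
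$$\lesssim e^{-\lambda T}\asymp d(y_1,y_2)^{\alpha\kappa}.$$
Since $\alpha\kappa\ge\theta$, the proof is complete. ∎

## 4. Proof of Theorem 2

Define
$$d_\mu(x,y)=\sup_{t\in\mathbb R}e^{-\mu|t|}\rho(f_tx,f_ty).\tag{4.1}$$
For every $T\ge0$,
$$\rho(x,y)\le d_\mu(x,y)\le\max\Big\{e^{-\mu T},\ \max_{|t|\le T}\rho(f_tx,f_ty)\Big\}.$$
So $d_\mu$ is a metric uniformly equivalent to $d$. Property 1 follows from Lemma 5(b), and property 2 is immediate.

From now on, take $C\ge1$ and $\eta$ to work in (E) for both $d$ and $\rho$.

**Property 3.** Let $y\ne x$ lie in the $\eta_1$-local strong stable set of $x$ for $d_\mu$, where $\eta_1<\eta$. Put $h(t)=\rho(f_tx,f_ty)$. By (E), $h$ cannot be at most $\eta$ on all of $\mathbb R$. Let $T>0$ be least with $h(-T)=\eta$.

Then $\eta e^{-\mu T}\le d_\mu(x,y)\le\eta_1$. Since $\mu<\lambda$, a sufficiently small uniform $\eta_1$ forces $Ce^{-\lambda T}\le\eta e^{-\mu T}$. For $t\ge0$, (E) now gives
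$$e^{\mu t}h(t)\le Ce^{-\lambda T}\le e^{-\mu T}h(-T).$$
Consequently
$$d_\mu(x,y)=\sup_{t\le0}e^{\mu t}h(t)=\sup_{t\in\mathbb R}e^{\mu t}h(t).$$
The same formula applies to $(f_sx,f_sy)$ for $s\ge0$, and its right side is then multiplied by $e^{-\mu s}$. The unstable case is symmetric.

**Close pairs.** Call $x,y$ *$T$-close* if $\rho(f_tx,f_ty)\le\delta_0$ for $|t|\le T$. Fix $\delta_0$ so small that Lemma 6 applies to such pairs for both $d$ and $\rho$, and that $|v(x,y)|\le\tau$. For a $T$-close pair, with $v=v(x,y)$, we obtain
$$\max\{d(f_tx,f_{t+v}y),\ \rho(f_tx,f_{t+v}y)\}\le2Ce^{-\lambda(T-|t|)}\qquad(|t|\le T),\tag{4.2}$$
$$\big|\rho(f_tx,f_ty)-|v|\big|\le2Ce^{-\lambda(T-|t|)}\qquad(|t|\le T),\tag{4.3}$$
$$d_\mu(x,y)\le|v|+2Ce^{-\mu T}.\tag{4.4}$$
Here (4.3) follows from (4.2) and Lemma 5(b). For (4.4), bound $d_\mu(x,f_vy)$ using (4.2) for $|t|\le T$ and $\rho\le1$ for $|t|>T$.

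In particular, if $0<d_\mu(x,y)=\delta_0e^{-\mu T}$ with $T\ge1$, then the pair is $T$-close. By (4.2) and (4.3),
$$|v(x,y)|+\max_{0\le t\le1}d(f_tx,f_{t+v(x,y)}y)\lesssim d_\mu(x,y).\tag{4.5}$$

**Property 4.** Choose a scale $(\epsilon,\delta)$ in (CC) for $\rho$, with $5\epsilon\le\delta_0$ and $2\epsilon\le\min(1,\tau)$. Suppose $\rho(x_i,y_i)\le\delta$ for $i=1,2$. Put
$$w_i=\langle x_i,y_i\rangle,\qquad v_i=v(x_i,y_i),\qquad \Delta=\max\{d_\mu(x_1,x_2),d_\mu(y_1,y_2)\}.$$
Since $d_\mu$ and $v$ are bounded, we may assume $\Delta=\epsilon e^{-\mu T}$ with $T\ge2$.

The pairs $(x_1,x_2)$ and $(y_1,y_2)$ stay within $\rho$-distance $\epsilon$ for $|t|\le T$. Comparing with the $x_i$, the pair $(w_1,w_2)$ stays within $3\epsilon$ on $[0,T]$. Comparing with the $y_i$, it stays within $5\epsilon$ on $[-T,0]$. Thus all three pairs are $T$-close.

Let $I=[-T/2-1,T/2+1]$. Because $\mu\le\lambda/2$, we have $e^{-\lambda T/2}\lesssim\Delta$. By (4.3), the $\rho$-distance along each of the three pairs varies by $O(\Delta)$ on $I$. For the first two pairs it is therefore $O(\Delta)$ throughout $I$. For the third,
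$$\rho(f_{T/2}w_1,f_{T/2}w_2)\le2Ce^{-\lambda T/2}+\rho(f_{T/2}x_1,f_{T/2}x_2)\lesssim\Delta.$$
So this distance is also $O(\Delta)$ throughout $I$. Now (4.3) gives $|v(w_1,w_2)|\lesssim\Delta$, and (4.4) gives $d_\mu(w_1,w_2)\lesssim\Delta$.

At $t=-T/2$, Lemma 5(b) gives
$$\begin{aligned}|v_1-v_2|&=\rho(f_{t+v_1}y_1,f_{t+v_2}y_1)\\
&\le\rho(f_{t+v_1}y_1,f_tw_1)+\rho(f_tw_1,f_tw_2)\\
&\quad+\rho(f_tw_2,f_{t+v_2}y_2)+\rho(f_{t+v_2}y_2,f_{t+v_2}y_1)\lesssim\Delta.\end{aligned}$$
So the bracket and $v$ are Lipschitz. The bracket of the reversed flow is $f_{-v(y,x)}\langle y,x\rangle$, which is also Lipschitz. The local holonomies are restrictions of these two brackets.

**Property 5.** Let $D,D'$ be two such metrics. Both satisfy (E) with rate $\mu$. Suppose $D(x,y)=\delta_1e^{-\mu T}$, with $T\ge0$ and $\delta_1$ a small constant. By property 2 and uniform equivalence, Lemma 6 applies in both metrics. Hence $D(x,f_vy)$ and $D'(x,f_vy)$ are both $\lesssim D(x,y)$. By property 1,
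$$D'(y,f_vy)=|v|=D(y,f_vy)\lesssim D(x,y).$$
Thus $D'(x,y)\lesssim D(x,y)$. Now exchange the metrics.

**Property 6.** Hölder orbits are necessary by property 1. If the orbits are $\beta$-Hölder, then (4.5) gives
$$d(x,y)\le d(x,f_vy)+d(f_vy,y)\lesssim d_\mu(x,y)^\beta.$$
Under (HF), where we may take $k\ge\mu$, inequality (2.1) gives
$$\rho(f_tx,f_ty)\lesssim\min\{1,e^{k|t|}d(x,y)^\alpha\}\le e^{\mu|t|}d(x,y)^{\alpha\mu/k}.$$
Hence $d_\mu\lesssim d^{\alpha\mu/k}$.

The optimality of $\lambda/2$ is proved in §6.2. ∎

## 5. Proof of Theorem 3

**Proposition 8.** Let $Y$ be compact, and assume (CC) and (E). Let $(\Sigma,\sigma)$ be a subshift on a finite alphabet, $r>0$ a continuous roof, and $\pi:\Sigma^r\to Y$ a continuous semiconjugacy. There is a continuous $b:\Sigma\to\mathbb R$ such that

- $r'=r+b\circ\sigma-b$ is positive and Hölder, and
- $p(\xi)=f_{b(\xi)}\pi(\xi,0)$ is Hölder as a map into $(Y,d_\mu)$.

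*Proof.* Partition $\Sigma$ into small cylinders $Z$. Choose $q_Z\in\pi(Z\times\{0\})$ and a clock $g_Z$ at $q_Z$. For $\xi\in Z$, put
$$b(\xi)=g_Z(q_Z)-g_Z(\pi(\xi,0)).$$
If the cylinders are small enough, then $|b|<\min(\tau,\tfrac12\min r)$, and both $\pi(\xi,0)$ and $p(\xi)$ lie within $d$-distance $\tau$ of $q_Z$. Therefore $r'>0$, the function $g_Z\circ p$ is constant on $Z$, and
$$f_{r'(\xi)}p(\xi)=p(\sigma\xi).$$

Let $N$ be a large constant, and suppose that $\xi,\zeta$ agree on $[-n,n]$, where $n>N$. Put
$$x_j=p(\sigma^j\xi),\quad y_j=p(\sigma^j\zeta),\quad s_j=r'(\sigma^j\xi),\quad s_j'=r'(\sigma^j\zeta).$$
For $|j|\le n-N$, the quantities $d(x_j,y_j)$, $s_j-s'_j$ and $v_j=v(x_j,y_j)$ tend to zero uniformly as $N\to\infty$.

Fix a scale $(\epsilon,\delta)$ in (CC). Choose $\epsilon'\le\epsilon/2$ so that $f_s$ sends $\epsilon'$-close points to $\epsilon$-close points for $0\le s\le\max r'$. For large $N$, the brackets $\langle x_j,y_j\rangle$ exist at scale $\epsilon'$, and $|v_j+s_j-s_j'|\le\epsilon$. Moreover,
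$$f_{s_j}\langle x_j,y_j\rangle\in W^{ss}_\epsilon(x_{j+1})\cap W^{uu}_\epsilon(f_{v_j+s_j-s'_j}y_{j+1}).$$
Uniqueness in (CC) gives
$$v_{j+1}-v_j=s_j-s'_j\qquad(-(n-N)\le j<n-N).\tag{5.1}$$

Define $t_0=0$ and $t_{j+1}-t_j=s_j$. Summing (5.1) gives
$$f_{t_j}x_0=x_j,\qquad f_{t_j}y_0=f_{v_j-v_0}y_j\qquad(|j|\le n-N).$$
These two points are uniformly close when $N$ is large, and the gaps between the $t_j$ are bounded. So for a fixed large $N$, the pair $x_0,y_0$ is $T$-close with $T=(n-N)\min r'$.

The sequences $\xi,\zeta$ lie in the same cylinder $Z$, so $g_Z(x_0)=g_Z(y_0)$. By (4.2),
$$|v_0|=|g_Z(f_{v_0}y_0)-g_Z(x_0)|\le\rho(x_0,f_{v_0}y_0)\le2Ce^{-\lambda T}.$$
Then (4.4) gives $d_\mu(x_0,y_0)\lesssim e^{-\mu T}$, so $p$ is Hölder. Applying the same argument to $\sigma\xi,\sigma\zeta$ gives $|v_1|\lesssim e^{-\lambda T}$. By (5.1), $|r'(\xi)-r'(\zeta)|\lesssim e^{-\lambda T}$, so $r'$ is Hölder. ∎

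**Proof of (a).** A Markov coding exists by [P, Theorem 1]. If only (CC) and (E) are assumed, apply that theorem to $(Y,d_\mu)$. This flow satisfies (CC), (HW), (HF) and (HS) with $\alpha=1$, and every such compact flow is metric Anosov in Pollicott's sense [DT, Corollary 8.7].

Apply Proposition 8 to any Markov coding. The map $(\xi,s)\mapsto(\xi,s+b(\xi))$ induces a topological conjugacy $\Sigma^{r'}\to\Sigma^r$. Its composition with $\pi$ is therefore a Markov coding, given by $\pi'(\xi,s)=f_sp(\xi)$. This map is Hölder into $(Y,d_\mu)$ by properties 1 and 2.

**Proof of (b).** If the orbits are Hölder, property 6 shows that $\pi'$ is Hölder into $(Y,d)$. Conversely, suspension orbits are uniformly Lipschitz. So a Hölder surjective semiconjugacy forces the orbits of $f$ to be Hölder.

**Proof of (c).** The stated conclusions hold for every transitive flow with a strong Markov coding [CLT, Corollary D and §6]. By (a), they hold for $d_\mu$-Hölder potentials and observables.

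Let $\varphi$ be $\beta$-Hölder for $d$, and put $\bar\varphi=\int_0^1\varphi\circ f_s\,ds$. For nearby $x,y$, inequality (4.5) gives
$$|\bar\varphi(x)-\bar\varphi(y)|\le|\bar\varphi(x)-\bar\varphi(f_vy)|+2\|\varphi\|_\infty|v|\lesssim d_\mu(x,y)^\beta.$$
So $\bar\varphi$ is $d_\mu$-Hölder. Also, for every $T$,
$$\left|\int_0^T(\varphi-\bar\varphi)\circ f_t\,dt\right|\le2\|\varphi\|_\infty.$$
Thus $\varphi$ and $\bar\varphi$ have the same equilibrium states as potentials, and obey the same limit laws as observables. ∎

**The condition in (b) can fail.** Take the unit-roof suspension of the full shift, with a metric $d$ making it metric Anosov and with height function $\vartheta:Y\to\mathbb R/\mathbb Z$. Put
$$d'(x,y)=d(x,y)+\omega(\operatorname{dist}(\vartheta x,\vartheta y)),\qquad \omega(s)=\frac1{2-\log s},\quad\omega(0)=0.$$
Since $\omega$ is increasing and concave on $[0,1]$, this is a compatible metric. It agrees with $d$ on strong stable and unstable sets, so the flow remains metric Anosov. Its orbits are not Hölder, so it has no strong Markov coding for $d'$. This is an example of the kind asked for at the end of [DT].

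## 6. Sharpness

### 6.1. All parameters

Fix $\alpha,\lambda,k$, with $\kappa,\nu$ as in §3. For each large integer $T$, put
$$S=T/\nu,\qquad u=e^{-\lambda S},\qquad t_0=\sqrt T.$$
We require $t_0+2\le\alpha S$. All implicit constants below are independent of $T$. Define
$$\begin{aligned}
a(s)&=\min\{1,e^{-\lambda s}\},& b_0(s)&=\min\{1,e^{k(s-T)}\},\\
c(s)&=ue^{-\lambda|s-S|},& b(s)&=\min\{b_0(s),\ b_0(s)^{1/\alpha}+|s-t_0|\},\\
m(s)&=\min\{u^2e^{\lambda s},u^\alpha\},& R(s)&=m(s)+u^\alpha(1-|s-t_0|)_+.
\end{aligned}$$
These functions are positive, uniformly bounded and uniformly Lipschitz. They satisfy $c\le a$ and $b\le b_0\le b^\alpha$. The curve $z(s)=R(s)e^{\pi\sqrt{-1}\,s/u}$ satisfies
$$|z(s)-z(s')|\lesssim\min(1,|s-s'|)^\alpha,\qquad |z(s+u)-z(s)|=R(s+u)+R(s).\tag{6.1}$$
For the first bound, use $R\le2u^\alpha$ and $u^\alpha\min(1,h/u)\le h^\alpha$.

**The space.** Embed $Y_T=\mathbb R\times\{0,1\}^2$ as four disjoint closed lines in $\mathbb R^4\times\mathbb C$ by
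$$(s,i,j)\longmapsto(s,\ ia(s),\ jb(s),\ ijc(s),\ z(s)).$$
Give $Y_T$ the induced Euclidean distance, truncated at $1$. Let $Y=\bigsqcup_TY_T$, with distinct pieces at distance $1$. This space is complete and separable. For $p=(s,i,j)$ and $q=(s',i',j')$ in $Y_T$,
$$\begin{aligned}d(p,q)\asymp{}&\min(1,|s-s'|)+|i-i'|a(s)+|j-j'|b(s)\\&+|ij-i'j'|c(s)+|z(s)-z(s')|.\end{aligned}\tag{6.2}$$

**The flow.** Parametrize the four lines by
$$p_{ij}(t)=\big(t+iju\min\{1,(t-S)_+\},\ i,\ j\big),$$
and set $f_{t'}p_{ij}(t)=p_{ij}(t+t')$. The $s$-coordinate has speed between $1$ and $2$, so (6.1) and (6.2) give (HS).

**Verification of (HF).** Let $h_t$ be the distance between the $s$-coordinates of $f_tp$ and $f_tq$. If both or neither of $p,q$ lie on the line $(1,1)$, then $h_t\le2h_0$.

Suppose only $p$ does. Then $h_t=h_0$ unless the orbit segment of $p$ meets the coordinate interval $[S,S+2]$. In that case $|s-S|\le|t|+2$, and
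$$h_t\le h_0+u\le h_0+e^{\lambda(|t|+2)}c(s).$$
So in all cases $\min(1,h_t)\lesssim e^{k|t|}d(p,q)$.

Over time $t$, each of $a,b_0,c$ changes along an orbit by a factor at most $e^{k(|t|+1)}$. Together with $b\le b_0\le b^\alpha$, (6.1) and (6.2), this gives (HF).

**Verification of (HW).** The only forward asymptotic pairs of distinct points are
$$(p_{00}(t),p_{10}(t))\quad\text{and}\quad(p_{01}(t+u),p_{11}(t)).$$
Both have distance $\asymp a(t)$. For the second pair, the $s$-coordinates agree when $t\ge S+1$. When $t\le S+1$, both $u$ and the relevant values of $R$ are $\lesssim a(t)$, because $t_0+2\le\alpha S$. A small distance forces $t\ge0$, so the stable half of (HW) follows.

The only backward asymptotic pairs of distinct points are $(p_{i0}(t),p_{i1}(t))$, for $i=0,1$. Their distances satisfy
$$B_0(t)=b(t),\qquad B_1(t)\asymp b(t)+m(t).\tag{6.3}$$
To check the second formula, use (6.2) in three ranges:

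- For $t\le S$, the $s$-coordinates agree and $c=m$.
- For $S\le t\le S+1$, we have $c\asymp m\asymp u$ and $R=m$.
- For $t\ge S+1$, the $z$-term is $\asymp m(t)\ge u\ge c(t)$, by (6.1).

A small distance forces $t\le T$. For $t'\le t\le T$,
$$B_0(t')\le e^{-k(t-t')}b_0(t)\le e^{-\lambda(t-t')}B_0(t)^\alpha,$$
$$B_1(t')\lesssim e^{-\lambda(t-t')}\big(b_0(t)+u^2e^{\lambda t}\big).\tag{6.4}$$
Since $b_0\le b^\alpha$, it remains to show that $u^2e^{\lambda t}\lesssim B_1(t)^\alpha$.

If $u^2e^{\lambda t}\le u^\alpha$, this follows from (6.3). Otherwise $t>S$, so $b(t)=b_0(t)$ and $B_1(t)\gtrsim Q:=\max(u^\alpha,b_0(t))$. Since $e^{\lambda T}=u^{-\nu}$, for all $t\le T$ we have
$$u^2e^{\lambda t}=(u^\alpha)^{(\alpha-\kappa)_+}\,b_0(t)^\kappa.\tag{6.5}$$
This is at most $Q^{\max(\alpha,\kappa)}\le Q^\alpha$, which proves (HW).

**Verification of (CC).** Let $p=(s,i,j)$ and $q=(s',i',j')$ be close. A point forward asymptotic to $p$ and backward asymptotic to some $f_vq$ must lie on the line $(i',j)$. The lists above show that there is exactly one such pair $(v,w)$.

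Either $w=p$, or $i\ne i'$ and $a(s)\lesssim d(p,q)$. So all forward distances between $w$ and $p$ are $\lesssim d(p,q)$.

Either $w=f_vq$, or $j\ne j'$ and $b_0(s)\lesssim d(p,q)^\alpha$. In the latter case, the parameter $t$ of the pair $(w,f_vq)$ is within $2u$ of $s$. By (6.3)–(6.5), all its backward distances are $\lesssim b_0(s)^\kappa\lesssim d(p,q)^{\alpha\kappa}$.

Finally, $\min(1,|v|)\le d(q,f_vq)$, which tends to zero uniformly with $d(p,q)$ by the triangle inequality. This proves (CC).

**The exponent.** Take $x_1=p_{00}(t_0)$, $x_2=p_{01}(t_0)$ and $y=p_{10}(t_0)$. Their mutual distances tend to zero as $T\to\infty$. We have $\langle x_1,y\rangle=y$ and $\langle x_2,y\rangle=p_{11}(t_0-u)$. By the definition of $b$ and by (6.1),
$$d(x_1,x_2)=e^{-k(T-\sqrt T)/\alpha},\qquad d(\langle x_1,y\rangle,\langle x_2,y\rangle)\ge u^\alpha=e^{-\alpha\lambda T/\nu}.$$
Letting $T\to\infty$ excludes every exponent larger than $\alpha^2\lambda/(k\nu)=\theta$.

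### 6.2. A compact transitive example for $\alpha=1$

On $\Sigma=\{0,1\}^{\mathbb Z}$, put $n_\pm(\xi)=\inf\{i\ge0:\xi_{\pm i}=1\}$, with $\inf\emptyset=\infty$. The roof
$$r=1+\min(e^{-\lambda n_-},e^{-kn_+})$$
is Hölder. On the transitive suspension $Y=\Sigma^r$, define
$$\phi(\xi,s)=(-1)^{\xi_0}\min(s,r(\xi)-s),$$
$$d(p,q)=\sup_{t\in\mathbb R}\min(e^{\lambda t},e^{-kt})\,|\phi(f_tp)-\phi(f_tq)|.$$
The function $t\mapsto\phi(f_tp)$ determines $p$, so $d$ is a compatible metric. This function is piecewise linear, with slopes $\pm1$ on pieces of length at least $1/2$. Hence (HS) holds with $\alpha=1$. For $t\ge0$,
$$d(f_tp,f_tq)\le e^{kt}d(p,q),\qquad d(f_{-t}p,f_{-t}q)\le e^{\lambda t}d(p,q),\tag{6.6}$$
which gives (HF).

As for any Hölder suspension of a full shift, (CC) holds. Small local strong stable pairs have the form $f_s(\xi,0)$, $f_{s+\Delta_0}(\zeta,0)$, where $s\ge0$, $\xi_i=\zeta_i$ for $i\ge0$, and
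$$\Delta_j=\sum_{i\ge j}\big(r(\sigma^i\zeta)-r(\sigma^i\xi)\big).$$

For $j\ge0$, the $j$-th zeros of $\phi(f_t(\xi,0))$ and $\phi(f_{t+\Delta_0}(\zeta,0))$ differ by $|\Delta_j|$. This vanishes if one of $\xi_0,\dots,\xi_j$ equals $1$. Otherwise it is $O(e^{-\lambda j})$, and the zeros occur at time $j+O(1)$. So the two functions differ by $O(e^{-\lambda t})$. This gives (E) on stable sets with rate $\lambda$. Symmetrically, (E) holds on unstable sets with rate $k$.

If $q\in W^{ss}_\eta(p)$ and $d(p,q)=\eta e^{-\lambda T}$, then (6.6) gives $f_{-T}q\in W^{ss}_\eta(f_{-T}p)$. Hence
$$d(f_tp,f_tq)\lesssim e^{-\lambda(t+T)}\asymp e^{-\lambda t}d(p,q).$$
The unstable case is the same with $k$ in place of $\lambda$. Thus (HW) holds with $\alpha=1$.

Fix a large $M$ and let $N\to\infty$; constants may now depend on $M$. Let $\xi^{ij}$ have $i$ at position $-M$, $j$ at position $N$, and zeros elsewhere. Put
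$$x_1=(\xi^{00},0),\qquad x_2=(\xi^{01},0),\qquad y=(\xi^{10},0).$$
These points are arbitrarily close for large $M,N$, and $d(x_1,x_2)\le2e^{-kN}$.

We have $\langle x_1,y\rangle=y$ and $v(x_1,y)=0$. The point $w=\langle x_2,y\rangle$ lies on the orbit of $(\xi^{11},0)$. Comparing roof sums gives
$$v(x_2,y)=u_N:=\sum_{-M<l<N}\min\big(e^{-\lambda(l+M)},e^{-k(N-l)}\big)\asymp e^{-\gamma N},\qquad \gamma=\frac{\lambda k}{\lambda+k}.$$
Since $\xi^{11}$ and $\xi^{10}$ agree before position $N$, the unstable estimate gives $d(w,f_{u_N}y)\lesssim e^{-kN}$. As $\gamma<k$, (HS) gives
$$d(w,y)\gtrsim e^{-\gamma N}\gtrsim d(x_1,x_2)^{\lambda/(\lambda+k)}.$$
This completes the proof of Theorem 1(b).

Finally, take $k=\lambda$, and let $D$ be any compatible metric satisfying properties 3 and 4 of Theorem 2 with some rate $\mu$. For a fixed large $N_0$, the points $f_{N-N_0}x_1$ and $f_{N-N_0}x_2$ form a small local unstable pair. Property 3 gives $D(x_1,x_2)\lesssim e^{-\mu N}$. With $M$ fixed large enough, property 4 then gives
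$$e^{-\lambda N/2}\asymp|v(x_2,y)-v(x_1,y)|\lesssim e^{-\mu N}.$$
Hence $\mu\le\lambda/2$, which proves the last assertion of Theorem 2. ∎
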